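# An exact hybrid model for Rydberg gases at low and high density

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Monte Carlo model with correlations of all orders is derived for laser-driven three-level Rydberg gases with decay and dephasing. Like the hybrid model of Heeg, Gärttner and Evers, it treats small groups of atoms exactly and couples them through effective detunings. Its only error is a time-step error, which we bound for all densities and interaction strengths. The key step is an exact random thinning that replaces a dense, weakly probed gas by a dilute gas of active atoms. For arbitrary drive, we prove that the $N$-atom populations at any time can be sampled at polynomial cost in one-dimensional random gases of any fixed density, and in dilute gases in two and three dimensions. At arbitrarily high density, the steady state can be sampled in polynomial time if the collective probe Rabi frequency is below a constant. Few-atom expansions then converge geometrically, and for these expansions the density scaling of the condition is optimal.

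## I. Introduction

In a cold Rydberg gas, laser driving and dissipation compete with van der Waals interactions [1]. Experiments resolve the resulting correlations through the pair correlation function and the counting statistics of the excitations. Both follow from the diagonal of the $N$-atom density matrix, which has $3^N$ entries for two-step excitation.

One family of methods approximates the correlations. Single-atom rate equations (SARE) replace the interaction by a level shift [2]. Heeg, Gärttner and Evers improved on this with a hybrid model (HM), which solves close pairs exactly and couples them through effective detunings [3]. The HM resolves a two-photon resonance that the SARE misses, and its measured runtime is almost linear in $N$. It has no error estimate, and its authors note that they can neither justify it at high density nor give its range of validity there. Later work benchmarked rate equations on small systems [4], derived higher-order corrections that do not preserve positivity [5], and developed variational, phase-space and linked-cluster approximations [6–8].

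A second family has proven error bounds. Open spin dynamics can be sampled efficiently when the noise dominates the interactions, because entanglement then fails to percolate [9,10] or the state stays separable [11]. The separability theorem of González-García *et al.* [11] is the closest result to ours. Recent algorithms for observables likewise need noise above an interaction-dependent threshold to reach all times [12–14], or Pauli-diagonal noise with fixed local parameters [15]. These results do not cover a disordered Rydberg gas, where the largest coupling diverges with $N$ at every density.

In this work we construct an exact hybrid model (EHM) that needs no bound on the couplings. For all parameters, it samples the populations of the full master equation to any prescribed accuracy (Theorem 1). Its cost is polynomial in three regimes, which include the disordered one-dimensional gas with dephasing studied in Ref. [3] (Theorem 2). We then bound the time needed to reach the steady state, first at low density (Theorem 3) and finally at arbitrary density and weak probe (Theorem 4). The last result also gives a range of validity for few-atom descriptions at high density. All results are analytical.

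## II. Model and Methods

### A. Motivation

We consider $N$ atoms at fixed, distinct positions in $d\le3$ dimensions, with ground state $|1\rangle$, intermediate state $|2\rangle$ and Rydberg state $|3\rangle$. Let $S_{ab}=|a\rangle\langle b|$, $n_i=S_{33}^{(i)}$ and $V_{ij}=C_6/r_{ij}^6$. The master equation $\dot\rho=\mathcal L\rho$ is given by

$$
\begin{aligned}
\mathcal L\rho={}&-i\Big[\sum_iH^{(i)}+\sum_{i<j}V_{ij}n_in_j,\rho\Big]\\
&+\sum_i\Big(\gamma_{21}\mathcal D[S_{12}^{(i)}]+\gamma_{32}\mathcal D[S_{23}^{(i)}]+\Gamma_{21}\mathcal D[S_{11}^{(i)}]+\Gamma_{32}\mathcal D[n_i]\Big)\rho ,
\end{aligned}\tag{1}
$$

where $\mathcal D[J]\rho=J\rho J^\dagger-\frac12\{J^\dagger J,\rho\}$ and

$$H=\Omega_{12}(S_{12}+S_{21})+\Omega_{23}(S_{23}+S_{32})-\Delta S_{33}.$$

We call $\Omega_{12}$ the probe and $\Omega_{23}$ the coupling laser. The two decay rates and the two dephasing rates are positive but may be small. All atoms start in $|1\rangle$. The task is to sample the distribution $P_t$ of the $3^N$ configurations at time $t$, and errors are measured in total variation distance. "Diagonal" always refers to the configuration basis.

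The model rests on two observations. First, an effective detuning becomes exact if it is accompanied by suitable noise. The Rydberg dephasing can supply this noise for weak couplings, so only strongly coupled atoms must be solved jointly.

At high density, however, the strongly coupled groups are macroscopic. The second observation removes this obstacle. Dephasing erases the laser phase at random times, and between these times an atom effectively receives a Poisson number of photons. An atom that receives none stays exactly in $|1\rangle$ and can be left out. The fraction of remaining atoms is of order $\Omega_{12}^2$, although every atom carries a coherence of order $\Omega_{12}$.

### B. Derivation of the exact hybrid model

#### 1. Effective detunings with noise

That an interaction with enough local noise can be produced by measurement and feedback is known [11,16]. We use the following finite-step form. Let $g(\xi)=e^{-|\xi|^2}/\pi$ for $\xi\in\mathbb C$, choose $a$ with $a^2=-iV_{ij}\delta$, and define the product operator

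$$K_\xi=e^{(a\xi-|a|^2/2)n_i}\;e^{(a\xi^*-|a|^2/2)n_j}.\tag{2}$$

**Lemma 1.** *For every $\rho$,*

$$\int d^2\xi\,g(\xi)K_\xi\rho K_\xi^\dagger=e^{\delta\left(-iV_{ij}[n_in_j,\,\cdot\,]+|V_{ij}|\mathcal D[n_i]+|V_{ij}|\mathcal D[n_j]\right)}\rho .\tag{3}$$

*On a configuration with Rydberg numbers $z_i,z_j\in\{0,1\}$,*

$$g(\xi)|K_\xi|^2=g(\xi-a^*z_i-az_j).\tag{4}$$

*Proof.* The Gaussian average of $e^{u\xi+v\xi^*}$ is $e^{uv}$. For the matrix element between $z$ and $z'$ we have $u=az_i+a^*z_j'$ and $v=az_j+a^*z_i'$. This element is therefore multiplied by the exponential of

$$-iV_{ij}\delta\,(z_iz_j-z_i'z_j')-\tfrac12|V_{ij}|\delta\,[(z_i-z_i')^2+(z_j-z_j')^2],$$

which is Eq. (3). Equation (4) follows by completing the square and using $\operatorname{Re}a^2=0$. ∎

If $\xi$ is drawn from Eq. (4), the first factor of Eq. (2) contains $e^{-iV_{ij}z_j\delta\,n_i}$. This is the effective detuning of the HM. The remaining factors supply the noise.

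#### 2. Thinning the gas

Set $\nu=\frac12\min(\gamma_{21},\gamma_{32},\Gamma_{21})$. From the dissipator of each atom we split off

$$\nu\big(\mathcal D[S_{11}]+\mathcal D[S_{12}]+\mathcal D[S_{23}]\big)=\nu(\mathcal T-1),$$

where $\mathcal T\rho=S_{11}\rho S_{11}+S_{12}\rho S_{21}+S_{23}\rho S_{32}$. The channel $\mathcal T$ measures the level and lowers it by one if possible. Equation (1) is the average of evolutions with the remaining generator, in which $\mathcal T$ acts on each atom at independent Poisson times of rate $\nu$. We call these times *ticks*.

A *segment* $\sigma$ consists of one atom, one of the two lasers, and one interval between consecutive ticks of that atom. The first and last intervals are cut off at the ends of the evolution. We assign to the lasers the photon fluxes

$$\Phi_1=\frac{\Omega_{12}^2}{\gamma_{21}-\nu},\qquad\Phi_2=\frac{\Omega_{23}^2}{\gamma_{32}-\nu}.$$

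For a segment of length $t_\sigma$ and flux $\Phi$, let $e_\sigma=e^{-\Phi t_\sigma}$. From the evolutions with the laser on and off in this segment, we form the linear combinations

$$\text{dark}=\text{off},\qquad\text{bright}=\frac{\text{on}-e_\sigma\,\text{off}}{1-e_\sigma}.\tag{5}$$

This definition is extended multilinearly to all segments.

Now attach to each atom two independent Poisson processes of "photons" with rates $\Phi_1$ and $\Phi_2$. Declare a segment dark if it contains no photon of its laser, and bright otherwise. A segment is dark with probability $e_\sigma$, so averaging over the dark/bright patterns restores the original evolution. Despite the minus sign in Eq. (5), each pattern defines a physical process.

**Lemma 2.** *Fix the ticks. Allow any time-dependent diagonal interaction and dephasing, and insert maps $\rho\mapsto Z\rho Z'^\dagger$ with diagonal $Z,Z'$ at any fixed times. For each pattern on the segments bounded by two ticks, the evolution has the form*

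$$\rho\mapsto\int d\omega\,K_\omega\,\rho\,K_\omega'^\dagger ,\tag{6}$$

*where $K_\omega$ depends on the operators $Z$ as $K_\omega'$ does on the $Z'$. In particular, it is completely positive if $Z=Z'$. The first and last segments may be included if the initial state and the final observable are diagonal.*

*Proof.* Let $S$ be the lowering operator of a transition, $\gamma'$ its remaining decay rate, and $\Omega$ a complex Rabi frequency. With $\alpha=i\Omega/\sqrt{\gamma'}$, direct expansion gives

$$-i[\Omega S^\dagger+\Omega^*S,\rho]+\gamma'\mathcal D[S]\rho=J\rho J^\dagger+G\rho+\rho G^\dagger-|\alpha|^2\rho ,$$

$$J=\sqrt{\gamma'}S+\alpha,\qquad G=-\tfrac12\gamma'S^\dagger S-\sqrt{\gamma'}\alpha S^\dagger .$$

Neither $J$ nor $G$ contains $\alpha^*$. Give each segment its own $\alpha_\sigma$ and expand the $N$-atom evolution in quantum jumps. The Kraus operator of a jump record $\omega$, which includes the outcomes at the ticks, is then

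$$\prod_\sigma e^{-|\alpha_\sigma|^2t_\sigma/2}\;\sum_{\mathbf m}K_{\omega,\mathbf m}\prod_\sigma\alpha_\sigma^{m_\sigma},$$

where the power series converges everywhere.

The evolution does not depend on the phases of the $\alpha_\sigma$. Indeed, conjugating one atom with $\operatorname{diag}(1,e^{i\theta_1},e^{i\theta_1+i\theta_2})$ during one interval shifts the two laser phases by $\theta_1$ and $\theta_2$ and leaves all other terms unchanged. The conjugation is absorbed at both ends, by $\mathcal T$ or by a diagonal state or observable. Averaging over all phases therefore shows that the evolution equals

$$\sum_{\mathbf m}\prod_\sigma e^{-|\alpha_\sigma|^2t_\sigma}|\alpha_\sigma|^{2m_\sigma}\int d\omega\,K_{\omega,\mathbf m}\,\rho\,K_{\omega,\mathbf m}'^\dagger .$$

A dark segment keeps the terms with $m_\sigma=0$. By Eq. (5), a bright segment keeps those with $m_\sigma\ge1$, with positive coefficients. Absorbing $\mathbf m$ into $\omega$ gives Eq. (6). ∎

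The proof draws on two familiar facts. A classical drive is equivalent to a coherent state in the decay channel [17], and a phase-averaged coherent state is a Poisson mixture [18]. The ticks let us apply them independently to each atom and interval of an interacting gas.

We now identify the atoms that matter. A *spell* of an atom begins with its first interval with a bright probe. It ends at the close of the first later interval with a dark coupling laser. The construction is then repeated. An atom is *active* during its spells. Define

$$\kappa=\frac{\nu^2}{6(\nu+\Phi_2)},\qquad p=\frac{\Phi_1}{\kappa}\propto\Omega_{12}^2 .\tag{7}$$

**Lemma 3.** *Outside its spells, an atom is in $|1\rangle$ in every on/off term of Eq. (5). Its spells can be coupled to a Poisson process of times $s$ with rate $\Phi_1$ and independent marks $(L_-,L_+)$, such that they lie in distinct intervals $[s-L_-,s+L_+]$ and contain the corresponding $s$. The length $L=L_-+L_+$ obeys $\mathbb E\,e^{\kappa L}\le2$.*

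*Proof.* After a tick, $|3\rangle$ is empty. It stays empty while the coupling laser is off, so the next tick leaves the atom in $|1\rangle$. The atom remains there while the probe is off.

When a spell ends, ticks and photons start afresh. Let $s$ be the time of the next probe photon. The time back to the preceding tick is an exponential variable $L_-$ of rate $\nu$, cut off at the end of the previous spell. The remaining duration $L_+$ of the new spell is independent of the past. The spells can thus be generated from the marked Poisson process by discarding the points that fall within a running spell.

Let $u=\nu/(\nu-\kappa)$ and $v=\nu/(\nu+\Phi_2-\kappa)$. In $\mathbb E\,e^{\kappa L}$ the first interval contributes $u^2$. Each later interval contributes $u-v$ if its coupling laser is bright, and $v$ if it is dark. Since $(\nu-\kappa)^2-\kappa\Phi_2\ge\frac23\nu^2$, the geometric series converges, and

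$$\mathbb E\,e^{\kappa L}=\frac{u^2v}{1-u+v}=\frac{\nu^3}{(\nu-\kappa)[(\nu-\kappa)^2-\kappa\Phi_2]}\le\frac65\cdot\frac32 .\qquad∎$$

We call this representation the *thinned mode*. We also use a *plain mode* without ticks, in which each atom has the single spell $[0,t]$ and both lasers are on. In either mode, each spell can be regarded as a separate atom with a finite lifetime.

### C. Monte Carlo algorithm

#### 1. The sequence and its accuracy

A partition of the spells into clusters is *admissible* if, at all times, every active atom $i$ satisfies

$$\sum_{j\ \text{active in other clusters}}|V_{ij}|\le\Gamma_{32}.\tag{8}$$

A single cluster is always admissible. Write $\mathcal L=\mathcal A+\mathcal B$, where $\mathcal B$ contains the $\Gamma_{32}$ dephasing and all interactions with $|V_{ij}|\le\Gamma_{32}$. Choose a time step $\delta$ that divides $t$.

*(i) Choice of clusters.* In the thinned mode, draw the ticks and photons. Determine the spells and an admissible partition.

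*(ii) Cluster states.* For each cluster, store one operator on its active atoms for every on/off assignment of their current bright segments, including the coefficients of Eq. (5). The sum of these operators is the cluster state. When a segment ends, sum over its label. Atoms join and leave in $|1\rangle$.

*(iii) Propagation.* Evolve each cluster with $\mathcal A$ for a time $\delta$, using the ticks and laser settings that were drawn. By Eq. (8), $\mathcal A$ does not couple different clusters.

*(iv) Effective detunings.* Draw Rydberg numbers $z_i$ from the diagonal of each cluster state, without projecting the state. For each active pair in different clusters, draw $\xi$ from Eq. (4) and apply $K_\xi$. Normalize the clusters. Then apply the rest of $e^{\delta\mathcal B}$. It consists of couplings within clusters and of the unused dephasing, whose rate is non-negative by Eq. (8).

*(v) Loop.* Repeat steps (iii) and (iv) until time $t$.

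*(vi) Output.* Draw a configuration from each cluster state. Inactive atoms are in $|1\rangle$.

**Theorem 1.** *For all positions and parameters, the output distribution differs from $P_t$ by at most*

$$2(|\Omega_{23}|+\gamma_{32})\,\Gamma_{32}\,Mt\delta,\qquad M=N+\sum_{i<j}\min\Big(1,\frac{|V_{ij}|}{\Gamma_{32}}\Big)\le N^2 .\tag{9}$$

*Proof.* Fix the ticks and the pattern. All operations factorize, so for given noise values the total state is the product of the cluster states.

Its diagonal is non-negative at every step. To see this, insert the projector on a configuration, continue the evolution to time $t$, and take the trace. The result is non-negative by Lemma 2. It equals the diagonal element in question, because each on/off term preserves the trace and the coefficients in Eq. (5) sum to one.

Hence step (iv) is well defined. By Eq. (4), it draws the noise with its Born probability. By Lemma 1, its average is $e^{\delta\mathcal B}$, whatever the partition. Averaging also over ticks and patterns gives $(e^{\delta\mathcal B}e^{\delta\mathcal A})^{t/\delta}$.

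Both generators produce contractions in trace norm. Duhamel's formula therefore bounds the error per step by

$$\int_0^\delta\|[e^{s\mathcal B},\mathcal A]\|\,ds\le\tfrac12\delta^2\|[\mathcal A,\mathcal B]\| .$$

Only the $\Omega_{23}$ and $\gamma_{32}$ terms of $\mathcal A$ fail to commute with $\mathcal B$, and their norm is at most $2(|\Omega_{23}|+\gamma_{32})$ per atom. With $\|[n_in_j,\cdot\,]\|\le1$ and $\|\mathcal D[n_i]\|\le\frac12$, we obtain $\|[\mathcal A,\mathcal B]\|\le8(|\Omega_{23}|+\gamma_{32})\Gamma_{32}M$. There are $t/\delta$ steps, and the total variation distance is at most half the trace-norm error. ∎

#### 2. Choosing the clusters

Let $k$ be the largest number of spells in a cluster. A cluster stores at most $4^k$ operators with $9^k$ entries each. We count a $D\times D$ matrix exponential as $O(D^3)$ arithmetic operations, ignoring factors logarithmic in its norm and in the precision. Each step or tick then costs $O(N^2+3000^kN)$. The value of $k$ is known after step (i), before any quantum evolution is computed.

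Divide space into cubic cells of side

$$\ell=4.1\,(|C_6|/\Gamma_{32})^{1/6},$$

and let $N_b$ be the largest number of atoms in a cell. Up to constants, $\ell$ is the blockade radius at linewidth $\Gamma_{32}$, and $N_b$ is the number of atoms per blockade volume.

**Theorem 2.** *Fix the parameters of Eq. (1), and consider one of the following cases:*

*(a) a one-dimensional gas with independent exponential gaps and any fixed density $\bar n$;*

*(b) a Poisson gas in a cube, with mean atom number $N$ and fixed density $\bar n\le e^{-11}/(2\ell^d)$;*

*(c) arbitrary positions with $pN_b\le e^{-22}/44$.*

*Use the plain mode in (a) and (b), and the thinned mode in (c). An admissible partition can be found in polynomial time such that*

$$\operatorname{Prob}(k\ge m)\le CN(1+\kappa t)\,e^{-cm}.\tag{10}$$

*The constants $C,c>0$ do not depend on $N$ or $t$, and in (c) they are pure numbers. Consequently, $P_t$ can be sampled with error $\varepsilon$ in expected time polynomial in $N$, $t$ and $1/\varepsilon$. In (a) and (b), this holds outside a set of positions of probability at most $\varepsilon$.*

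*Proof.* The sampling claim follows from Eqs. (9) and (10) if runs are abandoned when $k$ exceeds a suitable multiple of $\ln[N(1+\kappa t)/\varepsilon]$. It remains to construct the partitions.

*Case (a).* Set $\mu=2^{-9}/(e\bar n)$, and choose $r_0\ge1/\bar n$ with

$$|C_6|\sum_{m\ge0}(r_0+m\mu)^{-6}\le\Gamma_{32}/2 .$$

Extend the gaps to a doubly infinite sequence, and let $u_j$ be the $j$th gap modulo $r_0$. The $u_j$ are independent, with probability density at most $2\bar n$. Independently of them, each gap exceeds $r_0$ with probability $e^{-\bar nr_0}$.

Call a run of $m$ consecutive gaps *short* if its $u_j$ sum to less than $m\mu$. Call a gap *regular* if no short run directly follows or precedes it. Cut the gas at each regular gap that exceeds $r_0$. The total coupling of any atom across a cut is at most $\Gamma_{32}/2$, so Eq. (8) holds.

Consider a window of $w$ gaps, and suppose that at least $w/4$ of them are followed by a short run. Going from left to right, choose disjoint short runs that cover the starting points of all these runs. Their union has $m\ge w/4$ elements, whose $u_j$ sum to less than $m\mu$. Only the last run can extend beyond the $w$ possible starting points, so there are at most $2^w$ possible unions for each $m$. Each has so small a sum with probability at most $(2\bar nm\mu)^m/m!\le2^{-8m}$. The supposition thus has probability at most $2^{1-w}$.

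The same bound holds for preceding runs. If neither event occurs, at least $w/2$ gaps are regular. The window therefore lacks a cut with probability at most $2^{2-w}+(1-e^{-\bar nr_0})^{w/2}$. A union bound over windows gives Eq. (10).

*Cases (b) and (c).* In (c), divide time into slabs of length $11/\kappa$. In (b), use a single slab. Distances between cells are counted in the maximum norm. Within a slab, call a cube of cells of radius $r\ge1$ *crowded* if it holds at least $(6r+1)^d$ spells that meet the slab. Link two spells that meet the same slab if their cells coincide, touch, or lie in a common crowded cube. The clusters are the connected components. The radius of a crowded cube is bounded by the number of spells, so they can be found in polynomial time.

To verify Eq. (8), order the active atoms of other clusters by their cell distance from atom $i$. The $j$th has distance $r\ge2$, and the cube of radius $r$ around $i$ is not crowded. Hence $j<(6r+1)^d\le[13(r-1)]^3$. The physical distance is at least $(r-1)\ell$, so the sum in Eq. (8) is at most

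$$\frac{|C_6|}{\ell^6}\sum_{j\ge1}\min\Big(1,\frac{13^6}{j^2}\Big)\le\frac{2\cdot13^3}{4.1^6}\,\Gamma_{32}<\Gamma_{32}.$$

To bound the cluster size, call a pair of a cell and a slab a *box*. Two boxes are neighbors if they are touching cells in one slab, or the same cell in consecutive slabs. A box has at most 28 neighbors. The *mass* of a spell is the number of slabs it meets.

For a cluster of total mass $m$, let $U$ consist of the boxes it occupies and of all its crowded cubes. This set is connected. In each slab, select disjoint crowded cubes of the cluster greedily by decreasing radius. Tripling their radii covers all the others. A tripled cube has $(6r+1)^d$ cells, which is at most the number of spells in the selected cube. Hence $|U|\le2m$.

Enlarge $U$ to a connected set of exactly $2m$ boxes. At most $(28e)^{2m}$ such sets contain a given box [19]. For a fixed set $U$, let $X$ be the total mass of the Poisson points in $U$. These are the atoms in (b), and the points of Lemma 3 in (c), whose mass is at most $2+\kappa L/11$. The exponential formula for Poisson processes [20] gives

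$$\ln\mathbb E\,e^{11X}\le\begin{cases}e^{11}\,\bar n\ell^d\,|U|&\text{in (b)},\\ 22e^{22}\,pN_b\,|U|&\text{in (c)}.\end{cases}$$

Both expressions are at most $m$, so $\operatorname{Prob}(X\ge m)\le e^{-10m}$. A given box thus meets a cluster of mass $m$ with probability at most $(28e)^{2m}e^{-10m}\le e^{-m}$. A cluster has no more spells than its mass, and $O(N(1+\kappa t))$ boxes can be occupied. Summation gives Eq. (10). ∎

## III. Observables and comparison with other models

### A. Rydberg excitation probability and pair correlation

The excitation probability $\rho_{33}$ and the pair correlation function $g^{(2)}(r)$ follow from $\langle n_i\rangle$ and $\langle n_in_j\rangle$. The HM predicts lines in $g^{(2)}$ at $R_1=(C_6/\Delta)^{1/6}$, $2^{-1/6}R_1$ and $2R_1$, with no control over their heights and shapes [3]. By Theorems 1 and 2(a), the EHM gives the complete function for this gas at any time and to any accuracy. To pass to the steady state we need two further tools.

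**Lemma 4.** *There is a $q>0$, depending only on $\nu$, $\Phi_1$ and $\Phi_2$, such that for $m$ atoms with arbitrary couplings and any two states,*

$$\|e^{t\mathcal L}(\rho-\rho')\|_1\le2(1-q^m)^{\lfloor\nu t\rfloor}.$$

*In particular, the steady state is unique.*

*Proof.* Consider a time window of length $1/\nu$, and apply Eq. (5) only to segments bounded by two ticks in it. By Lemma 2, the evolution is a mixture of channels. Let $q$ be the probability that an atom has no photons, exactly two ticks in the first half of the window, and exactly one in the second. Such an atom is in $|1\rangle$ at the midpoint. With probability $q^m$ the channel therefore forgets its input. Iteration gives the claim. ∎

The second tool is a version of Penrose's tree-graph bound [21]. For two spells $x,y$ of atoms $i\ne j$ that overlap for a time $t_{xy}$, set

$$\beta_{xy}=\min(2,|V_{ij}|t_{xy}).$$

Their *bond* is switched off by setting $V_{ij}=0$ during the overlap. For all other pairs of spells, $\beta_{xy}=0$.

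**Lemma 5.** *Fix the ticks, a pattern and a set of root spells, and let $O$ be diagonal with $\|O\|\le1$. Then*

$$\langle O\rangle=\sum_FT_F,\qquad|T_F|\le\prod_{xy\in F}\beta_{xy},\tag{11}$$

*where $F$ runs over the forests of spells that contain the roots, with one root per tree. A term $T_F$ with $j$ bonds is a signed sum of $2^j$ expectation values. In each of them, all bonds leaving the spells of $F$ are off. The settings of the bonds among these spells depend only on $F$. In the plain mode, the initial state may be arbitrary.*

*Proof.* Order all bonds once, and start with the roots. Take the first undecided bond from the present forest to an outside spell, and write $\text{on}=\text{off}+(\text{on}-\text{off})$. In the second term, add the bond and the spell to the forest. Continue until no such bond is left. Each forest determines its sequence of decisions, so it occurs once. This gives the stated decomposition.

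If a bond of $F$ has $\beta_{xy}=2$, we bound its two terms separately. Otherwise, we multiply its coupling by $\lambda$ and write the difference as $\int_0^1d\lambda\,\partial_\lambda$. By Duhamel's formula, the derivative inserts

$$-iV_{ij}[n_in_j,\cdot\,]=\tfrac i2V_{ij}[Z,\cdot\,],\qquad Z=1-2n_in_j,$$

once during the overlap. The operator $Z$ is a diagonal unitary, and the total absolute weight of its left and right insertions is $|V_{ij}|t_{xy}$.

Each resulting expression has the form $\int d\omega\operatorname{tr}(OK_\omega\rho K_\omega'^\dagger)$ of Lemma 2. The same unitaries inserted on both sides give a trace-preserving evolution, so $\int d\omega\operatorname{tr}(K_\omega\rho K_\omega^\dagger)=1$, and likewise for $K'_\omega$. By the Cauchy–Schwarz inequality, the expression has modulus at most one. ∎

**Theorem 3.** *Place $m$ atoms at arbitrary points in a Poisson gas of density $\bar n$ that fills any bounded region. Let $O$ be a diagonal observable of these atoms with $\|O\|\le1$. For any fixed laser parameters and every $K$, the choice $\nu t=\ln^2(\bar n\ell^d)$ gives*

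$$\mathbb E\,\big|\langle O\rangle_t-\langle O\rangle_{\rm SS}\big|=O(\bar n^K)\qquad(\bar n\to0),$$

*uniformly in the region and in the $m$ positions.*

*Proof.* Apply Lemma 5 in the plain mode with the $m$ atoms as roots, starting once from the ground state and once from the steady state. Consider a forest with $j$ further atoms. The difference of its two terms is at most $2\prod\beta$. Its atoms are isolated from the rest, so by Lemma 4 the difference is also at most $2^{j+1}(1-q^{m+j})^{\lfloor\nu t\rfloor}$. We use the first bound to the power $3/4$ times the second to the power $1/4$.

The average of a sum over sets of $j$ Poisson points is an integral with weight $\bar n^j/j!$ (the Mecke formula [20]). There are $m(m+j)^{j-1}\le j!\,e^{m+j}$ forests on these points. Integrating from the leaves, each bond contributes

$$v_t=\int d^dr\,\min(2,|C_6|t/r^6)^{3/4}\propto t^{d/6},$$

which is finite because $d<9/2$. Hence

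$$\mathbb E\,\big|\langle O\rangle_t-\langle O\rangle_{\rm SS}\big|\le2e^m\sum_{j\ge0}(4\bar nv_t)^j\,(1-q^{m+j})^{\lfloor\nu t\rfloor/4}.$$

For the stated $t$, each term with $j\le K$ vanishes faster than any power of $\bar n$. The remaining terms sum to $O((\bar nv_t)^{K+1})=o(\bar n^K)$. ∎

The EHM thus gives the stationary $\rho_{33}$, $g^{(2)}$ and higher correlations correctly to every order in the density.

### B. Counting statistics

Theorem 1 controls the whole distribution. A sampling error $\varepsilon$ changes the histogram of the excitation number $N_R$ by at most $\varepsilon$, and its first two moments by at most $\varepsilon N$ and $\varepsilon N^2$. In the regimes of Theorem 2, the Mandel $Q$ parameter at time $t$ can therefore be estimated at polynomial cost, provided $1/\langle N_R\rangle$ is polynomially bounded. For the stationary histogram, the whole distribution must have relaxed. We now prove this for a weak probe at any density.

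### C. High atom density case

Let

$$B=\max_i\sum_{j\ne i}\min\Big(1,\frac{|V_{ij}|}{\kappa}\Big),\qquad\eta=160\,pB .$$

Summing over cells gives $B\le C'N_b$, where $C'$ depends only on $\Gamma_{32}/\kappa$.

For steady-state calculations we use a *delayed start*, in which the first probe segment of each atom is declared dark. Theorem 1 applies after conditioning on the first ticks, since its Duhamel estimate also holds for time-dependent $\mathcal A$. Lemma 3 and Theorem 2(c) are unchanged.

We also consider descriptions based only on few-atom steady states. Let $O=\prod_{i\in A}n_i$ with $|A|=m$, and let $\langle O\rangle_S$ be its stationary value when only the atoms of $S$ are present. As in linked-cluster expansions [8], define

$$w(S)=\sum_{A\subseteq S'\subseteq S}(-1)^{|S\setminus S'|}\langle O\rangle_{S'},\qquad\text{so that}\qquad\langle O\rangle_{\rm SS}=\sum_{S\supseteq A}w(S).$$

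**Theorem 4.** *Let the positions be arbitrary and $\eta<1$. With the delayed start, $P_t$ differs from the stationary distribution by at most*

$$\frac{5Np}{(1-\eta)^2}\,e^{-\kappa t/2}.\tag{12}$$

*Moreover, for every $K\ge0$,*

$$\sum_{|S|\ge m+K}|w(S)|\le(5p)^m\sum_{j\ge K}\binom{j+m-1}{j}\eta^j .\tag{13}$$

*Proof.* Call a spell *final* if it is still running at time $t$. We first show that

$$\mathbb E\sum_F\ \prod_{xy\in F}\beta_{xy}\prod_{x\in F}e^{\kappa L_x/2}\le5p\,\eta^{j},\tag{14}$$

where $F$ runs over trees with $j$ bonds rooted at the final spell of a given atom, and $L_x$ is the length of spell $x$.

The sum can only grow if the spells are replaced by all the Poisson intervals of Lemma 3. The Mecke formula then turns it into a sum of integrals over at most $4^j$ rooted plane trees, with a factor $1/c!$ for each vertex with $c$ children. Put $h=1+\kappa L$. Integrating over the time $s$ of a child $y$ on atom $i'$, with parent $x$ on atom $i$, gives

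$$\int ds\,\beta_{xy}\le\min\big[2(L_x+L_y),\,|V_{ii'}|L_xL_y\big]\le\frac2\kappa\min\Big(1,\frac{|V_{ii'}|}{\kappa}\Big)h_xh_y .$$

After multiplying by $\Phi_1$ and summing over $i'$, each bond contributes at most $2pB\,h_xh_y$. The condition that the root contains $t$ contributes $\Phi_1L\le ph$. Since $h^c/c!\le4^ce^{h/4}$ and $h\le(4/e)e^{h/4}$, the average over the length of a vertex gives

$$\frac1{c!}\,\mathbb E\big[h^{c+1}e^{\kappa L/2}\big]\le4^c\,\frac4{\sqrt e}\,\mathbb E\,e^{\kappa L}\le5\cdot4^c .$$

The numbers of children sum to $j$. The total is therefore at most $4^j\cdot p\,(2pB)^j\cdot5^{j+1}4^j$, which is Eq. (14).

To prove Eq. (12), start the gas at time $-T$. By Lemma 4, its distribution at time $t$ tends to the stationary one as $T\to\infty$. Darkening all probe segments that begin before time $0$ turns this process into the one with delayed start. We darken them one spell at a time and keep the original spells, outside which the atoms still remain in $|1\rangle$.

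Expand the change in a diagonal observable caused by spell $x$ according to Lemma 5, with root $x$. A tree without a final spell contributes nothing, because its atoms are isolated and end in $|1\rangle$ for both patterns. Any other tree contributes at most $2\prod\beta$. If this product is nonzero, the spells of the tree cover $[0,t]$, so that $1\le e^{-\kappa t/2}\prod_ye^{\kappa L_y/2}$.

Now root each such tree at a final spell. There are $N$ choices for its atom, and at most $j+1$ choices for $x$. By Eq. (14), the total variation distance is at most $Ne^{-\kappa t/2}\sum_j(j+1)\,5p\,\eta^j$, which is Eq. (12).

For Eq. (13), take the final spells of the atoms in $A$ as roots. If one of them is missing, the expectation of $O$ vanishes. Each term $T_F$ depends only on the spells of $F$, so it is the same in every subsystem that contains their atoms. By inclusion–exclusion, $w(S)$ is the long-time limit of the averaged sum of those $T_F$ whose atom set is exactly $S$. If $|S|\ge m+K$, these forests have $j\ge K$ bonds. The bonds can be distributed over the $m$ trees in $\binom{j+m-1}{j}$ ways. For each distribution, the Mecke integral is bounded by a product of $m$ factors of the form (14). ∎

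Combining Theorems 1, 2(c) and 4 gives the main high-density result.

**Corollary.** *There is an $\Omega_*>0$, depending only on $\Omega_{23}$ and the four damping rates, with the following property. If*

$$|\Omega_{12}|\sqrt{N_b}\le\Omega_* ,\tag{15}$$

*then the EHM samples the stationary $N$-atom distribution with error $\varepsilon$ in expected time polynomial in $N$ and $1/\varepsilon$. The polynomial does not depend on the density, the geometry, $\Delta$ or $C_6$.*

Condition (15) is local. The total number of excitations may grow in proportion to $N$, and each atom may blockade arbitrarily many others.

For few-atom expansions, the square root in Eq. (15) cannot be improved. For $O=n_i$ and $\eta\le\frac12$, Eq. (13) implies

$$\sum_{|S|=j+1}|w(S)|\le10p\qquad\text{for all }i\text{ and }j.\tag{16}$$

We show that even this weak bound can fail once $pN_b$ exceeds a constant. Let $C_6$ and $\Omega_{23}$ be nonzero, and let $f$ be the stationary Rydberg population of one isolated atom. To first order in the probe,

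$$\rho_{31}=-\frac{\Omega_{12}\Omega_{23}}{\Omega_{23}^2+\frac14(\gamma_{21}+\Gamma_{21})(\gamma_{32}+\Gamma_{21}+\Gamma_{32}-2i\Delta)} .$$

Positivity gives $f\ge|\rho_{31}|^2$, so $p/f$ stays bounded as $\Omega_{12}\to0$. Take $N=1+\lceil80p/f^2\rceil$ atoms and shrink their configuration toward a point inside one cell. Then $pN_b=pN$ also stays bounded.

Under this shrinking, the interaction operator of any subset becomes $\lambda W$ with $\lambda\to\infty$. Dividing the stationarity condition by $\lambda$ shows that every limiting steady state commutes with $W$. The stationarity of $\langle W\rangle$ reads

$$i\Big\langle\Big[\sum_lH^{(l)},W\Big]\Big\rangle=2\gamma_{32}\langle W\rangle ,$$

so $\langle W\rangle\to0$. Every subset thus holds at most one excitation in the limit.

Now choose a random subset of $N'=\lceil2/f\rceil$ atoms and a random atom $i$ in it. The mean of $\langle n_i\rangle$ is at most $f/2$ in the limit. Suppose that Eq. (16) held, so that in particular $f\le10p$. Given $i$, any $j$ other atoms belong to the subset with probability at most $\theta^j$, where

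$$\theta=\frac{N'-1}{N-1}\le\frac{f}{40p}\le\frac14 .$$

The mean of $\langle n_i\rangle$ would then be at least $f-10p\,\theta/(1-\theta)\ge2f/3$, a contradiction.

## IV. Conclusions

We have shown that a hybrid description of a dephased Rydberg gas can be made exact. Pairs are replaced by clusters, the effective detunings acquire noise, and atoms that have received no probe photon are left out. The model reproduces population correlations of all orders, with a time-step error that is uniform in the interaction strength. Its cost is polynomial for one-dimensional random gases, for dilute gases in up to three dimensions, and for arbitrarily dense gases below a fixed collective probe strength. In the last regime it also samples the steady state, and few-atom expansions converge geometrically under a condition with optimal density scaling.

These guarantees have limits. They require nonzero dephasing. The thresholds were not optimized and lie far below typical experimental values, and the proven runtime is much larger than the almost linear runtime measured for the HM. For strong drive, the efficient steady-state guarantee covers local observables and is asymptotic in the density. Outside Theorems 3 and 4, the evolution time must be chosen empirically, as the number of steps is in the HM. For dense, saturated gases in two and three dimensions the model remains exact, but we have no polynomial bound on its cost.
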